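\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tU}{\tilde{\mathrm{U}}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Conjugacy of semisimple characters via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

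\begin{document}
\maketitle

\begin{abstract}
Consider a classical group~$G$ over a nonarchimedean local field whose residual characteristic is odd. We give a short proof of the theorem of Skodlerack and Stevens that two semisimple characters of~$G$ which intertwine are conjugate, provided their lattice sequences agree block by block. We also obtain their matching and conjugacy theorems for general linear groups, and their Skolem--Noether theorem. The main tool is the graded algebra formed by the leading terms of the elements which intertwine a character. The proof needs neither the translation principle nor any computation of Witt groups, and it does not assume the case of simple characters.

MSC2020 [22E50] [11E57] [11E95]
\end{abstract}

\section{Introduction}

Under the local Langlands correspondence, the restriction of a Galois representation to wild inertia is reflected in characters of certain pro-$p$ subgroups of a~$p$-adic group. To use such characters as invariants, one must know how two of them are related when they occur in the same irreducible representation. They necessarily intertwine, and the question is whether they are conjugate.

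For general linear groups the characters concerned are the simple characters of Bushnell--Kutzko, who answered the question in~\cite[(3.5.11)]{BK93}. Their result underlies the theory of endo-classes~\cite{BH96}.

For classical groups one needs the semisimple characters introduced by Stevens~\cite{St05}. Here intertwining alone does not imply conjugacy, and Skodlerack--Stevens~\cite{SS} found the additional condition under which it does. Their theorem is used in the classification of cuspidal representations~\cite{KSS}. Their proof first treats semisimple strata, with the help of trace maps between Witt groups. It then extends the translation principle of~\cite{BK94} to semisimple and to skew-semisimple strata, and finally reaches characters by further inductions, which use the simple case and endo-equivalence. Skodlerack~\cite{Sk1,Sk2} has extended the results to inner forms, by way of diagonalization theorems.

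The purpose of this paper is to prove the main results of~\cite{SS} directly from the construction of semisimple characters and the formula for the intertwining of a \emph{single} character with itself. The facts we quote are listed in Section~\ref{secChar}. None of them compares characters attached to two unrelated strata, and none is taken from~\cite{SS}.

\medskip

We now give the statements. Let~$V$ be a finite-dimensional vector space over the local field~$F$, and put~$\tG=\Aut_F(V)$. A semisimple stratum~$[\Lambda,q,m,\beta]$ determines a splitting~$V=\bigoplus_{i\in I}V^i$ and a set~$\cC(\Lambda,m,\beta)$ of semisimple characters. Each such character~$\theta$ restricts to a simple character~$\theta_i$ on the block~$V^i$. Whenever we write~$\theta\in\cC(\Lambda,m,\beta)$ and~$\theta'\in\cC(\Lambda',m,\beta')$, it is understood that the strata are semisimple at level~$m$ and that~$\Lambda,\Lambda'$ have the same period. These conventions say that the splittings belong to the level~$m$, and that~$m$ means the same depth on both sides.

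\begin{theorem*}[{Theorem~\ref{thmMatching}; \cite[Theorem~10.1]{SS}}]
If~$\theta\in\cC(\Lambda,m,\beta)$ and~$\theta'\in\cC(\Lambda',m,\beta')$ intertwine, then exactly one bijection~$\zeta:I\to I'$ has the property that, for each~$i$, some isomorphism~$V^i\to V'^{\zeta(i)}$ intertwines~$\theta_i$ with~$\theta'_{\zeta(i)}$.
\end{theorem*}

The bijection~$\zeta$ is called the \emph{matching}. With~$\Lambda^i=\Lambda\cap V^i$, the condition for conjugacy is
\begin{equation}\label{eqCondition}
\dim_{\kappa_F}\Lambda^i_s/\Lambda^i_{s+1}=\dim_{\kappa_F}\Lambda'^{\zeta(i)}_s/\Lambda'^{\zeta(i)}_{s+1}\qquad(i\in I,\ s\in\mathbb Z).
\end{equation}

\begin{theorem*}[{Theorem~\ref{thmGL}; \cite[Theorem~10.2]{SS}}]
If moreover~$\Lambda'=\Lambda$ and~\eqref{eqCondition} holds, then~$\theta$ and~$\theta'$ are conjugate under the parahoric subgroup~$\tU(\Lambda)$.
\end{theorem*}

Now let~$G\subseteq\tG$ be the full isometry group of an~$\epsilon$-hermitian form, and let~$\cC_-(\Lambda,m,\beta)$ be the set of semisimple characters of~$G$ attached to a self-dual semisimple stratum. The main theorem is the following.

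\begin{theorem*}[{Theorem~\ref{thmG}; \cite[Theorem~10.3]{SS}}]
If an element of~$G$ intertwines~$\theta_-\in\cC_-(\Lambda,m,\beta)$ with~$\theta'_-\in\cC_-(\Lambda,m,\beta')$, and their matching satisfies~\eqref{eqCondition}, then they are conjugate under~$\U(\Lambda)=\tU(\Lambda)\cap G$.
\end{theorem*}

\begin{theorem*}[{Theorem~\ref{thmSN}; \cite[Theorem~7.12]{SS}}]
If an element of~$G$ intertwines two self-dual semisimple strata~$[\Lambda,q,m,\beta]$ and~$[\Lambda',q,m,\beta']$, and the characteristic polynomials of~$\beta$ and~$\beta'$ agree, then~$\beta$ and~$\beta'$ are conjugate under~$G$.
\end{theorem*}

\medskip

The method is as follows. The leading terms of the elements intertwining~$\theta$ form a graded algebra~$\bar B$, which is a product of matrix algebras over graded fields. Suppose that~$\bar B$ has a unit of degree one. Then any homogeneous nilpotent element can be moved to degree zero, where it gives a unit. This observation shows in a few lines that the derived stratum of a character is semisimple, \emph{whichever} stratum is used to describe the next level (Section~\ref{secPrincipal}). So we never have to change~$\beta$ or~$\beta'$, which is the job of the translation principle. The general case for~$\tG$ follows by lifting idempotents. For~$G$ no new induction is needed: the graph of an intertwining isometry is a Lagrangian subspace, and we apply Witt cancellation to its leading terms.

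Several ingredients have antecedents. Comparing characters one level at a time through derived strata is the strategy of~\cite[\S3.5]{BK93}, and Lemmas~\ref{lemInvariants}, \ref{lemDomain} and~\ref{lemFormula} are modelled on~\cite[(3.5.1), (3.5.9), (3.3.9)]{BK93}. Recognizing a simple stratum by its residual centralizer goes back to~\cite[(2.4.13)]{BK93}, and this idea is used in the translation principles of~\cite{BK94,SS}. The unit of degree one is supplied by the~$\dag$-construction of~\cite{BSS,KS}. That construction also appears in~\cite{SS}, as does the standard device for conjugating congruent idempotents. Our use of graded hermitian forms follows the graded approach to Springer's theorem, for which see~\cite{RTW}.

\section{Notation}

The field~$F$ has residual characteristic~$p\ne2$, ring of integers~$o_F$, maximal ideal~$\mf p_F=\varpi o_F$ and residue field~$\kappa_F$. We put~$A=\End_F(V)$. A \emph{lattice sequence} of period~$e$ is a decreasing sequence~$\Lambda=(\Lambda_s)_{s\in\mathbb Z}$ of~$o_F$-lattices in~$V$ with~$\varpi\Lambda_s=\Lambda_{s+e}$. It defines
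\[
\mf a_n=\{a\in A\mid a\Lambda_s\subseteq\Lambda_{s+n}\text{ for all }s\},\qquad \tU(\Lambda)=\mf a_0^\times,\qquad \tU^n(\Lambda)=1+\mf a_n\quad(n\ge1).
\]
Objects attached to a second lattice sequence or stratum carry a prime.

We fix a character~$\psi_F$ of~$F$ of level one, that is, trivial on~$\mf p_F$ and non-trivial on~$o_F$. We put~$\psi_A=\psi_F\circ\tr_{A|F}$ and~$\psi_a(1+x)=\psi_A(ax)$. If~$a\in\mf a_{-n}$ and~$2k>n\ge0$, then~$\psi_a$ is a character of~$\tU^k(\Lambda)$ which is trivial on~$\tU^{n+1}(\Lambda)$.

A character is always given together with its domain. We put~${}^g\theta(x)=\theta(g^{-1}xg)$, and say that~$g$ \emph{intertwines}~$\theta$ with~$\theta'$ if~${}^g\theta$ and~$\theta'$ agree wherever both are defined. Here~$g$ may be an isomorphism between two spaces. The set of~$g\in\tG$ intertwining~$\theta$ with itself is~$\cI(\theta)$.

For classical groups,~$F$ carries an involution, possibly trivial, and~$h$ is a non-degenerate~$\epsilon$-hermitian form on~$V$ with adjoint anti-involution~$\sigma$. Thus~$G$ is the group of fixed points of~$\tau:g\mapsto\sigma(g)^{-1}$. The sequence~$\Lambda$ is \emph{self-dual} if, for some integer~$d$,
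\begin{equation}\label{eqSelfdual}
\{v\in V\mid h(v,\Lambda_s)\subseteq\mf p_F\}=\Lambda_{d-s}\qquad(s\in\mathbb Z).
\end{equation}
In that case~$\sigma$ preserves each~$\mf a_n$.

For~$a\in\tU^1(\Lambda)$, the closed subgroup generated by~$a$ is pro-$p$, so it contains a unique square root~$a^{1/2}$ of~$a$. This root is symmetric if~$a$ is.

\section{Graded linear algebra}\label{secGraded}

This section contains the two pieces of linear algebra we need: a criterion for two endomorphisms to be conjugate, and a form of Witt cancellation.

A \emph{graded field} is a non-zero commutative~$\mathbb Z$-graded ring whose non-zero homogeneous elements are invertible. Modules are graded and finitely generated, submodules are graded, and isomorphisms preserve degrees. A module over a graded field has a homogeneous basis, so modules over a finite product of graded fields are semisimple.

A lattice sequence~$\Lambda$ gives the graded ring~$\bar A=\bigoplus_n\mf a_n/\mf a_{n+1}$, which acts on~$\bar V=\bigoplus_s\Lambda_s/\Lambda_{s+1}$. An~$F$-subspace~$W$ of~$V$ or of~$A$, with the induced filtration, gives a submodule~$\bar W$ of rank~$\dim_FW$ over the graded field~$\bar F$. The \emph{leading term}~$\bar a$ of~$a\in\mf a_n\setminus\mf a_{n+1}$ is its image in~$\bar A_n$. For~$W\subseteq V$ we have
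\begin{equation}\label{eqLeading}
\overline{xay}=\bar a,\qquad\overline{xW}=\bar W\qquad(x,y\in\tU^1(\Lambda)).
\end{equation}

Let~$E=\prod_iE_i$ be an~$F$-subalgebra of~$A$ which is a product of fields, with primitive idempotents~$1^i$. Suppose that~$\Lambda$ is an~$o_E$-lattice sequence, that is, a direct sum of~$o_{E_i}$-lattice sequences in the spaces~$1^iV$. Let~$B$ be the centralizer of~$E$, and put~$\mf b_n=B\cap\mf a_n$. Choosing~$E_i$-bases which split these sequences, one sees the following.
\begin{itemize}
\item The ring~$\bar E$ is the product of the graded fields~$\kappa_{E_i}[\bar\varpi_{E_i}^{\pm1}]$. It is reduced, and it is the centre of~$\bar B=\End_{\bar E}(\bar V)$.
\item Units and idempotents of~$\bar B_0$ lift to units and idempotents of~$\mf b_0$.
\item If~$b\in1^i\mf b_n$ has characteristic polynomial~$\sum_la_lX^{N-l}$ over~$E_i$, then~$a_l\in\mf a_{ln}$, and the class of~$b$ in~$\bar B_n$ has characteristic polynomial~$\sum_l(a_l+\mf a_{ln+1})X^{N-l}$ over~$\bar E_i$.
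\end{itemize}

\subsection{Conjugacy of homogeneous endomorphisms}

\begin{lemma}\label{lemConjugacy}
Let~$K$ be a graded field, finite over~$\bar F$, and let~$M$ be a~$K$-module. Let~$c,c'\in\End_K(M)$ be homogeneous of the same degree, with the same characteristic polynomial. Suppose that each commutes with some homogeneous unit of degree one in~$\End_K(M)$, and that neither~$K[c]$ nor~$K[c']$ has a non-zero homogeneous nilpotent element. Then~$c$ and~$c'$ are conjugate by a unit of degree zero.
\end{lemma}

\begin{proof}
Grade~$K[X]$ by giving~$X$ the degree of~$c$. Euclidean division applies to homogeneous polynomials. Hence the characteristic polynomial, which is homogeneous, is a product~$\prod f^{n_f}$ of powers of pairwise comaximal monic homogeneous polynomials~$f$, such that each~$K_f=K[X]/(f)$ is a graded field. The element~$\prod f(c)$ is homogeneous and nilpotent, so it is zero. Therefore~$M=\bigoplus_f\ker f(c)$, and~$\ker f(c)$ is free of rank~$n_f$ over~$K_f$. It is stable under a unit of degree one, so all its homogeneous components have the same dimension over~$\kappa_F$, namely~$n_f[K_f:\bar F]/e$. These dimensions determine it as a graded~$K_f$-module. The same holds for~$c'$, so the two~$K[X]$-module structures on~$M$ are isomorphic.
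\end{proof}

\subsection{Witt cancellation}

Let~$\Bbbk$ be a field with involution, of characteristic different from two. Let~$\cE$ be a graded~$\Bbbk$-algebra with finite-dimensional components which is a finite product of graded fields, and let~$\sigma$ be a degree-preserving involution of~$\cE$ extending that of~$\Bbbk$. Fix an integer~$n$. A \emph{hermitian module} is an~$\cE$-module~$M$ with a non-degenerate~$\epsilon$-hermitian form~$M\times M\to\Bbbk$ such that~$\langle av,w\rangle=\langle v,\sigma(a)w\rangle$ for~$a\in\cE$, and~$\langle M_s,M_t\rangle=0$ unless~$s+t=n$. A subspace~$L$ is \emph{Lagrangian} if~$L=L^\perp$. We write~$-M$ for~$M$ with the opposite form. The next lemma is classical; we include the proof to cover the graded case.

\begin{lemma}\label{lemWitt}
\begin{enumerate}
\item A Lagrangian submodule of a hermitian module has a complement which is a Lagrangian submodule.
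\item Let~$M,M'$ be hermitian modules which are isomorphic as modules. If~$M\perp-M'$ has a Lagrangian submodule, then they are isomorphic as hermitian modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let~$Q$ be any complement to the Lagrangian submodule~$N$. The form pairs~$N$ and~$Q$ perfectly, so there is a module map~$\phi:Q\to N$ with~$\langle\phi v,w\rangle=\langle v,w\rangle$ for~$v,w\in Q$. Then~$\{v-\frac12\phi v\mid v\in Q\}$ is a Lagrangian complement.

(ii) By~(i), a hermitian module with a Lagrangian submodule~$N$ is the hyperbolic module~$\mathbb H(N)=N\oplus N^*$. This is an orthogonal sum of modules~$\mathbb H(T)$ with~$T$ simple, and~$\mathbb H(T)\cong\mathbb H(T^*)$. So it is determined by its composition factors.

Now let~$L$ be a Lagrangian submodule of~$M\perp-M'$, and put~$N=L\cap M$ and~$N'=L\cap M'$. The projections of~$L$ to~$M$ and~$M'$ are~$N^\perp$ and~$N'^\perp$, so~$L$ induces an isometry~$N^\perp/N\to N'^\perp/N'$. Splitting off a complement to~$N$ in~$N^\perp$ gives~$M\cong(N^\perp/N)\perp\mathbb H(N)$, and likewise for~$M'$. Thus~$\mathbb H(N)$ and~$\mathbb H(N')$ have the same composition factors, and so are isometric.
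\end{proof}

We use this in two situations. If~$E$ is~$\sigma$-stable, then~$(V,h)$ is a hermitian~$E$-module with the trivial grading. If in addition~$\Lambda$ satisfies~\eqref{eqSelfdual}, then~$h$ induces perfect pairings~$\bar V_s\times\bar V_{d-1-s}\to\kappa_F$, and their sum~$\bar h$ makes~$\bar V$ a hermitian~$\bar E$-module. Moreover,
\begin{equation}\label{eqLagrangian}
\text{if an~$F$-subspace~$\Gamma\subseteq V$ is Lagrangian, then so is~$\bar\Gamma\subseteq\bar V$.}
\end{equation}
Indeed,~$\bar\Gamma$ is totally isotropic and its rank over~$\bar F$ is half that of~$\bar V$.

\section{Semisimple characters}\label{secChar}

Here we list what we assume about semisimple characters, and draw four consequences.

\subsection{Background}

Semisimple strata and characters are defined in~\cite[Definitions~3.2 and~3.13]{St05}. Let~$[\Lambda,q,0,\beta]$ be semisimple. Then~$E=F[\beta]$ is a product of fields~$E_i$, $i\in I$, and~$\Lambda$ is an~$o_E$-lattice sequence. We put~$V^i=1^iV$ and use the notation of Section~\ref{secGraded}, writing~$E_\gamma$, $B_\gamma$, $\mf b_{\gamma,n}$ for the objects attached to another element~$\gamma$.

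Put~$r=r_\beta=-k_0(\beta,\Lambda)$, so that~$[\Lambda,q,m,\beta]$ is semisimple exactly for~$0\le m<r$. For~$\beta=0$ we read~$q=m$, $r=\infty$ and~$\mf a_\infty=0$. If~$\beta\ne0$, then~$r\le q$, and there is a semisimple stratum~$[\Lambda,q,r,\gamma]$ such that~$\gamma$ commutes with the~$1^i$ and~$\beta-\gamma\in\mf a_{-r}$. Iterating gives a \emph{defining sequence}~$\beta,\gamma,\ldots,0$, along which~$r$ increases. Orders~$\mf h\subseteq\mf j$ are defined by~$\mf h(0)=\mf j(0)=\mf a_0$ and
\[
\mf h(\beta)=\mf b_0+\mf h^{\floor{r/2}+1}(\gamma),\qquad\mf j(\beta)=\mf b_0+\mf j^{\ceil{r/2}}(\gamma),
\]
where a superscript~$k$ denotes intersection with~$\mf a_k$. We put~$H^k=1+\mf h^k$ for~$k\ge1$, and~$\mf n_l=\{x\in\mf a_0\mid x\beta-\beta x\in\mf a_l\}$. For~$0\le m<r$ we put
\[
\mf t_m=\mf n_{-m}\cap\mf a_{r-m},\qquad\mf s_m=\mf t_m+\mf j^{\ceil{r/2}},\qquad S_m=1+\mf s_m.
\]
The set~$\cC(\Lambda,m,\beta)$ is a non-empty set of characters of~$H^{m+1}(\beta)$; for~$\beta=0$ it consists of the trivial character. The \emph{restriction} of a character to a summand~$W$ in a decomposition of~$V$ means its restriction to those elements of its domain which lie in~$\Aut_F(W)$. The restriction~$\theta_i$ of~$\theta\in\cC(\Lambda,m,\beta)$ to~$V^i$ lies in~$\cC(\Lambda^i,m,\beta_i)$, where~$\beta_i=1^i\beta$.

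We use the following facts, in which~$0\le m<r$ and~$\theta\in\cC(\Lambda,m,\beta)$.

\begin{itemize}
\item[(F1)] \cite[Lemma~3.7]{St05}. For all integers~$t\le r$, we have~$\mf n_{-t}=\mf b_0+\mf n_{-t}\cap\mf a_{r-t}$.

\item[(F2)] \cite[\S3.2, Lemma~3.10 ff.]{St05}. If~$2m\le r$ then~$\mf t_m\subseteq\mf j$. For~$0\le t\le r$, both~$\mf h^{\floor{t/2}+1}$ and~$\mf j^{\ceil{t/2}}$ are~$\mf n_{-t}$-bimodules. For~$k\ge1$, the lattice~$\mf h^k$ is an ideal of~$\mf j$.

\item[(F3)] \cite[Definition~3.13 ff.]{St05}. If~$2m+2>r$, then~$H^{m+1}(\beta)=H^{m+1}(\gamma)$ and~$\theta\in\cC(\Lambda,m,\gamma)\psi_{\beta-\gamma}$. For~$m\le t<r$, restriction maps~$\cC(\Lambda,m,\beta)$ onto~$\cC(\Lambda,t,\beta)$.

\item[(F4)] \cite[Theorem~3.22 and the lemmas preceding it]{St05}. The groups~$S_m$ and~$\mf b_0^\times$ normalize~$\theta$, and~$\cI(\theta)=S_mB^\times S_m$.

\item[(F5)] \cite[\S3.1]{St05}. The semisimplicity of~$[\Lambda,q,m,\beta]$ depends only on~$m/e$ and the minimal polynomial of~$\beta$, and not on the faithful~$E$-module~$V$ or the~$o_E$-lattice sequence~$\Lambda$.

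\item[(F6)] \cite[\S3]{KS}. Put~$V^\dag=V^{\oplus e}$, $\beta^\dag=\beta^{\oplus e}$ and~$\Lambda^\dag_s=\bigoplus_{j=0}^{e-1}\Lambda_{s-j}$. There is a character~$\theta^\dag\in\cC(\Lambda^\dag,m,\beta^\dag)$ whose restriction to each copy of~$V$ is~$\theta$. (The case~$m=0$ implies the others, by~(F3).)
\end{itemize}

By~(F2), the lattice~$\mf s_m\subseteq\mf a_1$ is a~$\mf b_0$-bimodule closed under multiplication, and~$S_m=(1+\mf t_m)(1+\mf j^{\ceil{r/2}})$.

Let~$m\le t\le2m+1$, and let~$\delta=\beta^{(t)}$ be the first term of the defining sequence with~$r_\delta>t$. Then~$\beta-\delta\in\mf a_{-t}$, and repeated use of~(F3) gives
\begin{equation}\label{eqApprox}
H^{m+1}(\beta)=H^{m+1}(\delta),\qquad\theta\in\cC(\Lambda,m,\delta)\psi_{\beta-\delta},\qquad\theta|_{H^{t+1}}\in\cC(\Lambda,t,\delta).
\end{equation}

\subsection{Invariants of a character}

We fix~$\theta\in\cC(\Lambda,m,\beta)$. The next two lemmas describe objects which depend on~$\Lambda$ and~$\theta$ but not on~$\beta$.

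\begin{lemma}\label{lemInvariants}
\begin{enumerate}
\item The leading terms of the elements of~$\cI(\theta)$ are exactly the non-zero homogeneous elements of~$\bar B$.
\item The additive group generated by~$\cI(\theta)\cap\mf a_0$ is the ring~$R(\theta)=\mf b_0+\mf s_m$, and~$R(\theta)\cap\tU^1(\Lambda)$ normalizes~$\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~$b\in B$, the element~$b+\varpi^N$ is invertible when~$N$ is large. So~$B^\times$ has the same leading terms as~$B$, and~$B^\times\cap\mf a_n$ generates the additive group~$\mf b_n$. Now use~(F4) and~\eqref{eqLeading}, noting that~$R(\theta)\cap\tU^1(\Lambda)=(1+\mf b_1)S_m$.
\end{proof}

\begin{lemma}\label{lemDomain}
The group~$H^{m+1}(\beta)$ is determined by~$\Lambda$,~$m$ and the character~$\theta|_{H^{m+2}(\beta)}$.
\end{lemma}

\begin{proof}
Put~$k=m+1$ and~$\delta=\beta^{(2k-1)}$. By~\eqref{eqApprox}, we have~$\mf h^k=\mf h^k(\delta)$, and the restriction~$\eta$ of~$\theta$ to~$H^{2k}=H^{m+2}\cap\tU^{2k}(\Lambda)$ lies in~$\cC(\Lambda,2k-1,\delta)$. By~(F4) and~(F2),
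\[
B_\delta^\times\cap\mf a_k\ \subseteq\ \cI(\eta)\cap\mf a_k\ \subseteq\ S_{2k-1}(\delta)\,\mf b_{\delta,k}\,S_{2k-1}(\delta)\ \subseteq\ \mf h^k.
\]
Since~$r_\delta\ge2k$, we also have~$\mf h^k=\mf b_{\delta,k}+\mf h^{k+1}$. Hence~$\mf h^k$ is generated additively by~$\mf h^{k+1}$ and~$\cI(\eta)\cap\mf a_k$.
\end{proof}

\subsection{Conjugation and blocks}

\begin{lemma}\label{lemFormula}
Let~$1\le k<r$, let~$\theta\in\cC(\Lambda,k-1,\beta)$ and let~$x\in\tU^1(\Lambda)\cap\mf n_{-k}$. Then~$x$ normalizes~$H^k$ and~${}^x\theta=\theta\psi_{x\beta x^{-1}-\beta}$.
\end{lemma}

\begin{proof}
We use induction on the length of the defining sequence, the case~$\beta=0$ being trivial. By~(F1), we have~$x\in(1+\mf t_k)\mf b_0^\times$, so we may assume that~$x=1+y$ with~$y\in\mf t_k$.

If~$2k\le r$, then~$x\in1+\mf j^{\ceil{r/2}}$ by~(F2), so~$x$ normalizes~$\theta$. On the other side,~$x\beta x^{-1}-\beta\equiv y\beta-\beta y$ modulo~$\mf a_{1-k}$, and~$\psi_{y\beta-\beta y}$ is trivial on~$H^k=(1+\mf b_k)H^{k+1}$.

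If~$2k>r$, write~$\theta=\theta_0\psi_{\beta-\gamma}$ as in~(F3). Since~$\beta-\gamma\in\mf a_{-r}$ and~$y\in\mf a_{r-k}$, we have~$x\in\mf n_{-k}(\gamma)$. By induction~${}^x\theta_0=\theta_0\psi_{x\gamma x^{-1}-\gamma}$, and we multiply this by~${}^x\psi_{\beta-\gamma}=\psi_{x(\beta-\gamma)x^{-1}}$.
\end{proof}

\begin{lemma}\label{lemBlocks}
Let~$\theta\in\cC(\Lambda,m,\beta)$ and~$\theta'\in\cC(\Lambda',m,\beta')$. Let~$(p_a)$ and~$(p'_a)$ be families of orthogonal idempotents with sum~$1$, in~$\mf b_0$ and~$\mf b'_0$ respectively, and suppose that~$gp_ag^{-1}=p'_a$ for all~$a$. Then~$g$ intertwines~$\theta$ with~$\theta'$ if and only if, for every~$a$, it intertwines their restrictions to the images of~$p_a$ and~$p'_a$.
\end{lemma}

\begin{proof}
The lattice~$\mf h^{m+1}$ is the sum of its blocks~$p_a\mf h^{m+1}p_b$. For~$a\ne b$, conjugation by~$1-2p_a\in\mf b_0^\times$ fixes~$\theta$ and inverts each element of the pro-$p$ group~$1+p_a\mf h^{m+1}p_b$. So~$\theta$ is trivial on this group. The same applies to~$\theta'$. The common domain of~${}^g\theta$ and~$\theta'$ is therefore~$1+\mf l$, where~$\mf l\subseteq\mf a'_1$ is the sum of its blocks. By Gaussian elimination it is generated by the groups~$1+p'_a\mf lp'_b$, and both characters are trivial on those with~$a\ne b$.
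\end{proof}

\section{Intertwining and conjugacy for principal characters}\label{secPrincipal}

We call~$\theta\in\cC(\Lambda,m,\beta)$ \emph{principal} if~$\bar B$ contains a homogeneous unit of degree one. Every~$\theta^\dag$ is principal, and so are its blocks: such a unit is the leading term of
\[
(v_0,\ldots,v_{e-1})\longmapsto(\varpi v_{e-1},v_0,\ldots,v_{e-2}).
\]
The following result is the core of the paper.

\begin{proposition}\label{propPrincipal}
If~$\theta\in\cC(\Lambda,m,\beta)$ and~$\theta'\in\cC(\Lambda',m,\beta')$ are principal and intertwine, then there is an isomorphism~$u$ with~$u\Lambda=\Lambda'$ and~${}^u\theta=\theta'$.
\end{proposition}

For the proof we need to describe all extensions of a semisimple character by one level. Let~$[\Lambda,q,k,\gamma]$ be semisimple, with~$k\ge1$, and fix~$\theta_0\in\cC(\Lambda,k-1,\gamma)$. The characters of~$H^k(\gamma)$ which agree with~$\theta_0$ on~$H^{k+1}(\gamma)$ form the set
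\[
\mathcal X=\{\theta_0\psi_a\mid a\in\mf a_{-k}\}.
\]
Let~$\Psi$ be the additive character of~$B_\gamma$ obtained by composing the trace~$B_\gamma\to E_\gamma$ with a character of level one on each factor of~$E_\gamma$. For the pairing~$\Psi(ab)$, the annihilator of~$\mf b_{\gamma,n}$ is~$\mf b_{\gamma,1-n}$. So each~$\chi\in\mathcal X$ determines a coset~$\partial\chi=c+\mf b_{\gamma,1-k}$, with~$c\in\mf b_{\gamma,-k}$, by
\[
\chi(1+z)=\theta_0(1+z)\Psi(cz)\qquad(z\in\mf b_{\gamma,k}).
\]
We regard~$\partial\chi$ as an element of~$\bar B_\gamma$ of degree~$-k$.

\begin{lemma}\label{lemDerived}
Let~$\chi,\chi'\in\mathcal X$, and put~$S=S_k(\gamma)$.
\begin{enumerate}
\item The group~$S$ acts on~$\mathcal X$, and its orbits are the fibres of~$\partial$.
\item For~$b\in\mf b_{\gamma,0}^\times$, we have~${}^b\chi\in\mathcal X$ and~$\partial({}^b\chi)=\bar b(\partial\chi)\bar b^{-1}$.
\item If~$g$ intertwines~$\chi$ with~$\chi'$, then~$\bar g\in\bar B_\gamma$ and~$\bar g(\partial\chi)=(\partial\chi')\bar g$. Moreover,~$\partial\chi$ and~$\partial\chi'$ then have the same characteristic polynomial over each factor of~$\bar E_\gamma$.
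\end{enumerate}
\end{lemma}

\begin{proof}
In this proof~$r$,~$\mf t_k$ and~$\mf j$ refer to~$\gamma$.

(i) The group~$S=(1+\mf t_k)(1+\mf j^{\ceil{r/2}})$ fixes~$\psi_a$ for~$a\in\mf a_{-k}$, and its second factor fixes~$\theta_0$. By Lemma~\ref{lemFormula}, an element~$1+y$ of the first factor acts on~$\mathcal X$ as multiplication by~$\psi_{y\gamma-\gamma y}$, which is trivial on~$1+\mf b_{\gamma,k}$.

Conversely, let~$a\in\mf a_{-k}$ and suppose that~$\psi_a$ is trivial on~$1+\mf b_{\gamma,k}$. For the pairing defined by~$\psi_A$, the annihilator of~$\mf a_k\cap B_\gamma$ is~$\mf a_{1-k}+\{y\gamma-\gamma y\mid y\in A\}$. So~$a\equiv y\gamma-\gamma y$ modulo~$\mf a_{1-k}$, for some~$y$. Applying~(F1) to~$\varpi^Ny$, with~$N$ large, gives~$y\in B_\gamma+\mf t_k$. We may therefore take~$y\in\mf t_k$.

(ii) This holds because~$b$ normalizes~$\theta_0$.

(iii) The element~$g$ intertwines~$\theta_0|_{H^{k+1}}$ with itself, so~$g=xby$ with~$x,y\in S$ and~$b\in B_\gamma^\times$; in particular~$\bar g=\bar b$. By~(i), we may replace~$\chi,\chi'$ by~${}^y\chi,{}^{x^{-1}}\chi'$ and assume that~$g=b$. Choose representatives~$c,c'$ of~$\partial\chi,\partial\chi'$. Since~$b$ intertwines~$\theta_0$ with itself, the element~$bcb^{-1}-c'$ annihilates~$b\mf b_{\gamma,k}b^{-1}\cap\mf b_{\gamma,k}$, and so lies in~$b\mf b_{\gamma,1-k}b^{-1}+\mf b_{\gamma,1-k}$. Changing the representatives, we obtain~$bcb^{-1}=c'$. Both assertions follow.
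\end{proof}

\begin{proof}[Proof of Proposition~\ref{propPrincipal}]
All successive quotients of~$\Lambda$ and~$\Lambda'$ have dimension~$(\dim V)/e$, so after conjugating we may assume that~$\Lambda'=\Lambda$. We use induction on~$\max\{q,q'\}-m$. If this is zero, both characters are the trivial character of~$\tU^{m+1}(\Lambda)$.

Otherwise put~$k=m+1$. The restrictions of~$\theta$ and~$\theta'$ to~$H^{k+1}(\beta)$ and~$H^{k+1}(\beta')$ intertwine. They are semisimple by~\eqref{eqApprox}, and principal by Lemma~\ref{lemInvariants}(i), since restriction can only enlarge the intertwining. By induction we may assume that they are equal, and then~$H^k(\beta)=H^k(\beta')$ by Lemma~\ref{lemDomain}. Put~$\gamma=\beta^{(k)}$ and~$\theta_0=\theta\psi_{\gamma-\beta}\in\cC(\Lambda,m,\gamma)$. Both~$\theta$ and~$\theta'$ lie in the corresponding set~$\mathcal X$. Put~$c=\partial\theta$ and~$c'=\partial\theta'$.

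By Lemmas~\ref{lemInvariants}(i) and~\ref{lemDerived}(iii), the algebra~$\bar B'$ is contained in~$\bar B_\gamma$ and commutes with~$c'$. In particular,~$c'$ commutes with a unit~$\Pi\in\bar B'$ of degree one.

Let~$z\in\bar E_\gamma[c']$ be nilpotent and homogeneous of degree~$l$; we claim that~$z=0$. It commutes with~$\bar B'$, so~$1+z\Pi^{-l}$ is a unit of degree zero in~$\bar B_\gamma$, and this unit commutes with~$c'$. Lift it to~$b\in\mf b_{\gamma,0}^\times$. By Lemma~\ref{lemDerived}(i) and~(ii), some element of~$Sb$ normalizes~$\theta'$, so~$\bar b\in\bar B'$ by Lemma~\ref{lemInvariants}(i). Thus~$z$ lies in~$\bar B'$, and hence in its centre~$\bar E'$. This ring is reduced, which proves the claim.

The last two paragraphs apply equally to~$\theta$,~$\bar B$ and~$c$. By Lemma~\ref{lemDerived}(iii), the elements~$c$ and~$c'$ have the same characteristic polynomials. Applying Lemma~\ref{lemConjugacy} over each factor of~$\bar E_\gamma$, we find~$b\in\mf b_{\gamma,0}^\times$ with~$\bar bc\bar b^{-1}=c'$. By Lemma~\ref{lemDerived}(i) and~(ii), an element of~$Sb\subseteq\tU(\Lambda)$ conjugates~$\theta$ to~$\theta'$.
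\end{proof}

\section{Matching and conjugacy in general}

We now remove the hypothesis that the characters are principal, and then descend to classical groups.

\subsection{For general linear groups}

Let~$\theta\in\cC(\Lambda,m,\beta)$ and~$\theta'\in\cC(\Lambda',m,\beta')$ be intertwined by an element of~$\tG$.

\begin{theorem}\label{thmMatching}
There is exactly one bijection~$\zeta:I\to I'$ such that, for each~$i\in I$, some isomorphism~$V^i\to V'^{\zeta(i)}$ intertwines~$\theta_i$ with~$\theta'_{\zeta(i)}$.
\end{theorem}

It follows that~${}^g\theta_i$ and~$\theta'_{\zeta(i)}$ intertwine in~$\Aut_F(V'^{\zeta(i)})$ for every~$g\in\tG$ with~$gV^i=V'^{\zeta(i)}$.

\begin{theorem}\label{thmGL}
If the matching~$\zeta$ satisfies~\eqref{eqCondition}, then there is~$u\in\tG$ with~$u\Lambda=\Lambda'$, ${}^u\theta=\theta'$ and~$uV^i=V'^{\zeta(i)}$ for all~$i$. In particular,~$u\in\tU(\Lambda)$ when~$\Lambda'=\Lambda$.
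\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thmMatching} and~\ref{thmGL}]
By Lemma~\ref{lemBlocks}, the characters~$\theta^\dag$ and~$\theta'^\dag$ intertwine. Transporting all primed objects by the isomorphism of Proposition~\ref{propPrincipal}, we may assume that~$\Lambda^\dag=\Lambda'^\dag$ and~$\theta^\dag=\theta'^\dag=:\Theta$. The pairs~$(\Lambda,\theta)$ and~$(\Lambda',\theta')$ are now the restrictions of~$(\Lambda^\dag,\Theta)$ to the first summands~$V$ and~$V'$ in two decompositions of~$V^\dag$. For the rest of the proof,~$E$, $B$, $\mf b_0$, $1^i$ and their primed versions refer to~$\beta^\dag$ and~$\beta'^\dag$.

\textbf{Step 1: existence of the matching.} Lemma~\ref{lemInvariants} shows that~$\bar B=\bar B'$, and that~$R(\Theta)$ contains both~$\mf b_0$ and~$\mf b'_0$. Comparing primitive central idempotents, we get a bijection~$\zeta$ with~$\bar1^i=\bar1'^{\zeta(i)}$, which we use to identify~$I'$ with~$I$. Comparing their ranks gives~$\dim V^i=\dim V'^i$.

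Let~$p_i\in1^i\mf b_0$ and~$p'_i\in1'^i\mf b'_0$ be the projections of~$V^\dag$ onto~$V^i\subseteq V$ and~$V'^i\subseteq V'$. Lift~$\bar p'_i\in\bar1^i\bar B_0$ to an idempotent~$f_i\in1^i\mf b_0$. Complete each of the orthogonal families~$(p_i)$, $(p'_i)$, $(f_i)$ by one more idempotent, indexed by~$*$, so that its sum is~$1$. Then
\[
x=\sum_{a\in I\cup\{*\}}p'_af_a\ \in\ R(\Theta)\cap\tU^1(\Lambda^\dag).
\]
So~$x$ normalizes~$\Theta$, and~$xf_ax^{-1}=p'_a$ for all~$a$. In particular,~$p_i$ and~$f_i$ are idempotents of the same rank in the matrix algebra~$1^iB$. Hence there is~$b\in B^\times$ with~$bp_ab^{-1}=f_a$ for all~$a$. The element~$xb$ intertwines~$\Theta$ with itself and conjugates~$p_a$ to~$p'_a$. By Lemma~\ref{lemBlocks}, its restriction~$V^i\to V'^i$ intertwines~$\theta_i$ with~$\theta'_i$.

\textbf{Step 2: uniqueness.} If there were a second such bijection, then two blocks~$\theta_i,\theta_j$, with~$i\ne j$, would both intertwine with one block of~$\theta'$. By Lemma~\ref{lemBlocks}, the blocks~$(\theta^\dag)_i$ and~$(\theta^\dag)_j$ would both intertwine with one block of~$\theta'^\dag$. Two applications of Proposition~\ref{propPrincipal} then give an isomorphism~$t:1^iV^\dag\to1^jV^\dag$ which respects the lattice sequences and the characters. Let~$w\in\tU(\Lambda^\dag)$ act as~$t$ on~$1^iV^\dag$, as~$t^{-1}$ on~$1^jV^\dag$, and trivially on the other blocks. Then~$w\in\cI(\Theta)$ by Lemma~\ref{lemBlocks}, so~$\bar w\in\bar B$. This is impossible, since~$\bar w$ does not commute with~$\bar1^i$.

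\textbf{Step 3: conjugacy.} Suppose that~\eqref{eqCondition} holds. Since~$x$ maps~$f_i\Lambda^\dag$ onto~$\Lambda'^i$, the~$o_{E_i}$-lattice sequences~$p_i\Lambda^\dag$ and~$f_i\Lambda^\dag$ have successive quotients of the same dimensions, and so are isomorphic. By subtraction, the same holds for~$(1^i-p_i)\Lambda^\dag$ and~$(1^i-f_i)\Lambda^\dag$. We can therefore take~$b\in\mf b_0^\times$ in Step~1. Then~$xb$ fixes~$\Lambda^\dag$ and normalizes~$\Theta$, and its restriction~$V\to V'$ is the required element~$u$.
\end{proof}

\subsection{For classical groups}

A semisimple stratum~$[\Lambda,q,m,\beta]$ is \emph{self-dual} if~$\Lambda$ is self-dual and~$\sigma(\beta)=-\beta$. Then~$\sigma$ permutes the idempotents~$1^i$; the skew-semisimple strata are those for which it fixes each of them. The group~$H^{m+1}(\beta)$ is~$\tau$-stable, and~$\cC_-(\Lambda,m,\beta)$ is the set of restrictions to~$H^{m+1}(\beta)\cap G$ of the~$\tau$-fixed elements of~$\cC(\Lambda,m,\beta)$; see~\cite[\S3.6]{St05} and~\cite{MS}.

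We recall the elementary case of the Glauberman correspondence which is needed here. A~$\tau$-fixed character of a closed~$\tau$-stable subgroup of~$\tU^1(\Lambda)$ is determined by its values on elements of~$G$. Indeed, if~$a=\sigma(x)x$, then~$xa^{-1/2}\in G$, while the character is trivial on~$a^{1/2}$ because~$\tau$ inverts this element and~$p$ is odd. Consequently each~$\theta_-\in\cC_-(\Lambda,m,\beta)$ has a unique~$\tau$-fixed lift, and an element of~$G$ which intertwines two such characters also intertwines their lifts. Their matching is defined to be that of the lifts. We can now prove the main theorem.

\begin{theorem}\label{thmG}
Let~$\theta_-\in\cC_-(\Lambda,m,\beta)$ and~$\theta'_-\in\cC_-(\Lambda,m,\beta')$ be intertwined by~$g\in G$, with matching~$\zeta$ satisfying~\eqref{eqCondition}. Then there is~$u\in\U(\Lambda)$ with~${}^u\theta_-=\theta'_-$ and~$uV^i=V'^{\zeta(i)}$ for all~$i$.
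\end{theorem}

\begin{proof}
Let~$\theta,\theta'$ be the~$\tau$-fixed lifts, and let~$u\in\tU(\Lambda)$ be given by Theorem~\ref{thmGL}. We will modify~$u$ to make it an isometry. Since~$\tau(u)$ also conjugates~$\theta$ to~$\theta'$, the symmetric element~$a=\sigma(u)u$ normalizes~$\theta$, so~$\bar a\in\bar B_0$. Put
\[
h'(v,w)=h(uv,uw)=h(v,aw).
\]
As~$\bar a$ commutes with~$\bar E$, both~$(\bar V,\bar h)$ and~$(\bar V,\bar h')$ are hermitian modules over~$(\bar E,\sigma)$.

The element~$u^{-1}g$ is an isometry from~$h$ to~$h'$, so its graph~$\Gamma\subseteq V\oplus V$ is Lagrangian for~$h\perp-h'$. It also lies in~$\cI(\theta)$, so~$u^{-1}g=xby$ with~$x,y\in\tU^1(\Lambda)$ and~$b\in B^\times$. Thus~$\Gamma$ is the image under~$y^{-1}\oplus x$ of the graph of~$b$, which is an~$E$-submodule. By~\eqref{eqLeading} and~\eqref{eqLagrangian}, the space~$\bar\Gamma$ is a Lagrangian~$\bar E$-submodule for~$\bar h\perp-\bar h'$. Lemma~\ref{lemWitt}(ii) now gives~$z\in\mf b_0^\times$ such that~$\bar z$ is an isometry from~$\bar h$ to~$\bar h'$. Replacing~$u$ by~$uz$, we may assume that~$a\in\tU^1(\Lambda)$.

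The idempotent~$a1^ia^{-1}=\sigma\bigl(u^{-1}\sigma(1'^{\zeta(i)})u\bigr)$ is one of the~$1^j$. It is congruent to~$1^i$ modulo~$\mf a_1$, so it equals~$1^i$. Thus~$a$ normalizes~$\theta$ and preserves each~$V^i$, and the same is then true of~$a^{-1/2}$. The element~$ua^{-1/2}$ lies in~$\U(\Lambda)$ and has the required properties.
\end{proof}

\section{Skolem--Noether}

The graph argument also yields the Skolem--Noether theorem. Recall that~$g$ intertwines two strata~$[\Lambda,q,m,\beta]$ and~$[\Lambda',q,m,\beta']$ if~$gcg^{-1}=c'$ for some~$c\in\beta+\mf a_{-m}$ and~$c'\in\beta'+\mf a'_{-m}$.

\begin{theorem}\label{thmSN}
Suppose that~$g\in G$ intertwines the self-dual semisimple strata~$[\Lambda,q,m,\beta]$ and~$[\Lambda',q,m,\beta']$, and that the characteristic polynomials of~$\beta$ and~$\beta'$ agree. Then~$\beta$ and~$\beta'$ are conjugate under~$G$.
\end{theorem}

We first read off from~(F4) what we need to know about strata.

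\begin{lemma}\label{lemStrata}
If~$[\Lambda,q,m,\beta]$ is semisimple and~$f\in A$ commutes with some~$c\in\beta+\mf a_{-m}$, then~$f\in\tU^1(\Lambda)B\tU^1(\Lambda)$.
\end{lemma}

\begin{proof}
Multiplying~$\beta$ and~$c$ by~$\varpi^{-1}$, and adding~$e$ to~$q$ and~$m$, preserves the hypotheses. So we may assume that~$2m+1\ge q$. Then~$\beta^{(2m+1)}=0$, and~\eqref{eqApprox} shows that the character~$\psi_\beta=\psi_c$ of~$\tU^{m+1}(\Lambda)$ lies in~$\cC(\Lambda,m,\beta)$. For large~$N$, the element~$f+\varpi^N$ is invertible and commutes with~$c$, so it intertwines~$\psi_c$. By~(F4) it lies in~$\tU^1(\Lambda)B\tU^1(\Lambda)$. This set is closed, because~$\tU^1(\Lambda)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSN}]
We may assume that~$\beta\ne0$. Then~$-q/e$ is the least valuation of an eigenvalue of~$\beta$, so~$\Lambda$ and~$\Lambda'$ have the same period. Replace~$\Lambda_s,\Lambda'_s$ by~$\Lambda_{\ceil{s/2}},\Lambda'_{\ceil{s/2}}$, and double~$q$ and~$m$. After translating the indices, both sequences satisfy~\eqref{eqSelfdual} with~$d=1$.

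We work in~$W=V\oplus V$, with the form~$h\perp-h$. The stratum~$[\Lambda\oplus\Lambda',q,m,\beta\oplus\beta']$ is self-dual, and is semisimple by~(F5); let~$E$ and~$B$ refer to it. With~$c,c'$ as above, the map~$f(v,v')=(v,gv)$ commutes with~$c\oplus c'$. By Lemma~\ref{lemStrata}, we have~$f=xby$ with~$x,y\in\tU^1(\Lambda\oplus\Lambda')$ and~$b\in B$. The image~$\Gamma=x(bW)$ of~$f$ is the graph of~$g$, which is Lagrangian. By~\eqref{eqLeading} and~\eqref{eqLagrangian}, the space~$\bar\Gamma$ is a Lagrangian~$\bar E$-submodule of~$\bar W$.

By Lemma~\ref{lemWitt}(i), it has a Lagrangian complement. The element of~$\bar B_0$ acting as~$1$ on~$\bar\Gamma$ and as~$-1$ on this complement is skew-symmetric, so it lifts to a skew-symmetric~$j\in\mf b_0$. Then~$j^2\in1+\mf b_1$, and~$j(j^2)^{-1/2}$ is a skew-symmetric element of~$B$ with square~$1$. Its two eigenspaces are Lagrangian~$E$-submodules of~$W$.

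The two summands of~$W$ are isomorphic as~$E$-modules, because the characteristic polynomials agree. Lemma~\ref{lemWitt}(ii), with the trivial grading, gives an~$E$-linear isometry between the two copies of~$(V,h)$. This is an element of~$G$ conjugating~$\beta$ to~$\beta'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} P.~Broussous, V.~S\'echerre and S.~Stevens, Smooth representations of~$\mathrm{GL}_m(D)$, V: Endo-classes, \emph{Doc. Math.} 17 (2012), 23--77.

\bibitem{BH96} C.~J.~Bushnell and G.~Henniart, Local tame lifting for~$\mathrm{GL}(N)$, I: Simple characters, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 83 (1996), 105--233.

\bibitem{BK93} C.~J.~Bushnell and P.~C.~Kutzko, \emph{The admissible dual of~$\mathrm{GL}(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem{BK94} C.~J.~Bushnell and P.~C.~Kutzko, Simple types in~$\mathrm{GL}(N)$: computing conjugacy classes, \emph{Contemp. Math.} 177 (1994), 107--135.

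\bibitem{KSS} R.~Kurinczuk, D.~Skodlerack and S.~Stevens, Endo-parameters for~$p$-adic classical groups, \emph{Invent. Math.} 223 (2021), 597--723.

\bibitem{KS} R.~Kurinczuk and S.~Stevens, Cuspidal~$\ell$-modular representations of~$p$-adic classical groups, \emph{J. Reine Angew. Math.} 764 (2020), 23--69; arXiv:1509.02212.

\bibitem{MS} M.~Miyauchi and S.~Stevens, Semisimple types for~$p$-adic classical groups, \emph{Math. Ann.} 358 (2014), 257--288.

\bibitem{RTW} J.-F.~Renard, J.-P.~Tignol and A.~R.~Wadsworth, Graded Hermitian forms and Springer's theorem, \emph{Indag. Math. (N.S.)} 18 (2007), 97--134.

\bibitem{Sk1} D.~Skodlerack, Semisimple characters for inner forms I: $\mathrm{GL}_n(D)$, arXiv:1703.04904.

\bibitem{Sk2} D.~Skodlerack, Semisimple characters for inner forms II: Quaternionic inner forms of classical groups, arXiv:1801.00265.

\bibitem{SS} D.~Skodlerack and S.~Stevens, Intertwining semisimple characters for~$p$-adic classical groups, \emph{Nagoya Math. J.} 238 (2020), 137--205; arXiv:1503.08882.

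\bibitem{St05} S.~Stevens, Semisimple characters for~$p$-adic classical groups, \emph{Duke Math. J.} 127 (2005), 123--173.

\end{thebibliography}

\end{document}
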